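# A short solution of Maharam's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Talagrand's theorem that the clopen algebra of the Cantor set carries a non-zero exhaustive pathological submeasure that is not uniformly exhaustive. The submeasure is defined by one recursion on the length of an interval of coordinates. The proof rests on two elementary lemmas and uses no auxiliary pathological submeasure, no hierarchy of levels and no ultrafilter.

## 1. Introduction

A *submeasure* on an algebra of sets is a monotone, subadditive function $\nu$ with values in $[0,\infty)$ and with $\nu(\varnothing)=0$. A *measure* is a finitely additive submeasure.

A submeasure $\nu$ is *exhaustive* if $\nu(E_i)\to0$ for every disjoint sequence $(E_i)$. It is *uniformly exhaustive* if, for each $\varepsilon>0$, there is a finite bound on the size of disjoint families of sets of submeasure at least $\varepsilon$. A submeasure $\mu$ is *absolutely continuous* with respect to $\nu$ if $\nu(B_k)\to0$ implies $\mu(B_k)\to 0$.

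Maharam's problem [7] asks whether every exhaustive submeasure is absolutely continuous with respect to a measure. Talagrand [11, Theorem 1.1] showed that the answer is no. We reprove his theorem in the following form. Let
$$T=\prod_{n\ge1}\{1,\dots,2^n\},$$
a space homeomorphic to the Cantor set.

**Theorem.** *There is a submeasure $\nu$ on the algebra of clopen subsets of $T$ with the following properties.*

1. *$\nu$ is exhaustive.*
2. *$\nu(\{z:z_n=\tau\})\ge 1/4$ for all $n\geq 1$ and $1\le\tau\le2^n$. In particular $\nu$ is non-zero, is not uniformly exhaustive, and is not absolutely continuous with respect to any measure.*
3. *No non-zero measure is absolutely continuous with respect to $\nu$; that is, $\nu$ is pathological.*
4. *$\nu(B)>0$ for every non-empty clopen set $B$.*

These properties are all that the standard deductions in [11, §7] use. Those deductions give a Maharam algebra that is not a measure algebra, and negative answers to von Neumann's problem and the control measure problem.

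### Previous work

Kalton and Roberts [6] proved that a submeasure is absolutely continuous with respect to a measure if and only if it is uniformly exhaustive. For each fixed $\varepsilon>0$, Roberts [9] constructed a submeasure that gives every set $\{z_n=\tau\}$ the value $1$ and satisfies $\limsup\nu(E_i)\le\varepsilon$ for all disjoint sequences. Farah [2] constructed pathological submeasures with the latter property. Building on both, Talagrand [11] solved the problem.

Fremlin gives an exposition in [4, §394], and Perović and Veličković [8] generalize the construction. Selim [10] analyses it and remarks on its complexity. All the proofs I know follow Talagrand's scheme, which has four stages (section numbers refer to the arXiv version of [11]).

- An auxiliary pathological submeasure $\psi$ is constructed and estimated (§3).
- Submeasures $\varphi_{k,p}$ are built from $\psi$ by downward induction on $k$. An ultrafilter limit in $p$ then gives submeasures $\nu_k$ (§4).
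- The $\varphi_{k,p}$ are bounded below. This uses Roberts's selection lemma, several tuned sequences of parameters, and lemmas that transport thin sets along maps $T\to T$ (§5).
- Estimates are transferred in both directions between $\varphi_{k,p}$ and $\nu_k$, and exhaustivity is deduced (§6).

### What is new

The theorem is Talagrand's. The construction and the proof of the lower bound given here are new, and they rest on two changes.

First, we call a set *thin* on an interval of coordinates if it can be avoided there *together with any set that is small on that interval*. Smallness is defined from thinness on shorter intervals. This one recursion replaces the levels, the ultrafilter limit and the transfer lemmas. It also replaces $\psi$, because pathology comes from the intervals of length one.

Second, the lower bound is proved by cutting a family of sets at a weighted median and using induction on the size of the family (Lemma 1). The sets are never altered during this induction. So there are no transport lemmas, no selection lemma and no sequences of parameters to tune.

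Several ideas are retained from earlier work.

- The space $T$, the notion we call avoidability, and the principle that sets with holes at many scales should be small are due to Roberts [9].
- The requirement that holes be large, and the dichotomy and compactness argument behind Lemma 2, are due to Farah [2]; see [11, §3].
- From Talagrand [11] come weights that are a negative power of the number of scales, the choice of a scale by averaging, and the idea of measuring holes by means of other thin sets.

The recursion is in the spirit of the Figiel–Johnson definition of Tsirelson's norm [3]. The median cut resembles the Even–Paz cake-cutting protocol [1]. No result from any of these papers is used in the proof.

## 2. The submeasure

An *$n$-cylinder* is a subset of $T$ obtained by fixing the first $n$ coordinates. The only $0$-cylinder is $T$. Each clopen set is a union of $n$-cylinders for all large $n$. For $X\subseteq T$, let $[X]_n$ be the union of the $n$-cylinders that meet $X$.

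An *interval* is a set $(m,n]=\{m+1,\dots,n\}$, where $0\le m\le n$ are integers. A set $Y\subseteq T$ is *avoidable on $(m,n]$* if every $m$-cylinder contains an $n$-cylinder disjoint from $Y$. On an empty interval only $\varnothing$ is avoidable. Choosing cylinders one inside the other gives:

**(C)** If $Y$ is avoidable on $(l,m]$ and $Z$ is avoidable on $(m,n]$, then $Y\cup Z$ is avoidable on $(l,n]$.

**Definition.** We define three notions together, by recursion on the length of the interval $J$.

- A *test in $J$* is a set $X\subseteq T$ together with $8^k$ disjoint non-empty subintervals of $J$, for some integer $k\ge1$, such that $X$ is thin on each of them. These intervals are the *blocks* of the test, and its *weight* is $2^{-k}$.
- For $Y\subseteq T$, $\nu_J(Y)$ is the infimum of the total weights of the finite families of tests in $J$ that cover $Y$. The empty family is allowed, and $\inf\varnothing=\infty$.
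- A set $X\subseteq T$ is *thin on $J$* if $X\cup Y$ is avoidable on $J$ whenever $\nu_J(Y)<1/8$.

The blocks of a test in $J$ are strictly shorter than $J$, so the recursion is well founded. If $J$ has fewer than $8$ elements there are no tests in $J$, and thin just means avoidable. We use the same letter for a test and its underlying set.

Finally, **let $\nu(Y)$ be the infimum of the total weights of the finite families of tests, in any intervals, that cover $Y$.**

The functions $\nu$ and $\nu_J$ are defined on all subsets of $T$. They are monotone and subadditive, and they vanish at $\varnothing$. Also $\nu\le\nu_J\le\nu_I$ whenever $I\subseteq J$.

Four facts follow directly from the definition.

**(T1)** A subset of a set that is thin on $J$ is thin on $J$.

**(T2)** If $X$ is thin on $(a,b]$ and $r\ge b$, then $[X]_r$ is thin on $(a,b]$. Indeed, a $b$-cylinder that misses $X$ also misses $[X]_r$.

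**(T3)** If $X_A$ is thin on $(m,n]$ for each $m$-cylinder $A$, then so is $\bigcup_A(X_A\cap A)$. Indeed, avoidability is checked in each $A$ separately.

**(T4)** For $1\le\tau\le 2^n$, the set $\{z:z_n\ne\tau\}$ is thin on $(n-1,n]$.

By (T1) and (T4), each $8$-cylinder is a test with blocks $\{1\},\dots,\{8\}$. Hence $\nu(T)<\infty$, and $\nu$ is a submeasure. We shall show that its restriction to the clopen sets satisfies the Theorem.

We need two more terms. The *midpoint* of a test with $N$ blocks is the right endpoint of its $(N/2)$-th block from the left. A test *fits* in an interval $J$ if at least one eighth of its blocks are contained in $J$. A test of weight less than $1/2$ has at least $64$ blocks, and keeping exactly one eighth of them gives a test of twice the weight. Hence:

**(F)** If finitely many tests of total weight $w<1/2$ all fit in $J$, then discarding blocks turns them into tests in $J$, with the same underlying sets and total weight $2w$.

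## 3. Small sets are avoidable

**Lemma 1.** *If $\nu_J(Y)<1/2$, then $Y$ is avoidable on $J$. Consequently, if $\nu_J(X)\le1/4$, then $X$ is thin on $J$.*

*Proof.* The second statement follows from the first, because $1/4+1/8<1/2$. For the first, we prove the following by induction on $p$, for all intervals at once:

> If $X_1,\dots,X_p$ are tests in $(m,n]$ whose weights $w_1,\dots,w_p$ have sum $w<1/2$, then $X_1\cup\dots\cup X_p$ is avoidable on $(m,n]$.

The case $p=0$ is trivial. For $p\ge1$, number the tests so that their midpoints are non-decreasing. Let $q$ be the least index with $w_1+\dots+w_q\ge w/2$. Then
$$\sum_{i<q}w_i<\frac14\qquad\text{and}\qquad\sum_{i>q}w_i<\frac14 .$$
Let $c$ be the midpoint of $X_q$. Each $X_i$ with $i<q$ has at least half of its blocks in $(m,c]$. Each $X_i$ with $i\ge q$ has at least half of its blocks in $(c,n]$.

In particular, $X_q$ has at least $32$ blocks in $(c,n]$. They are disjoint, so any given test fits in at most $8$ of them. By averaging, $X_q$ has a block $(a,b]\subseteq(c,n]$ such that the tests $X_i$, $i>q$, that fit in $(a,b]$ have total weight less than
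$$\frac8{32}\cdot\frac14=\frac1{16}.$$

Consider the four consecutive intervals
$$(m,c],\qquad(c,a],\qquad(a,b],\qquad(b,n].$$
Assign the tests $X_i$ with $i<q$ to the first interval, where they fit.

Now let $i>q$, and let $N\ge64$ be the number of blocks of $X_i$. At least $N/2$ of them lie in $(c,n]$, and at most two of these straddle the cuts at $a$ and $b$. Since $(N/2-2)/3\ge N/8$, the test $X_i$ fits in one of the last three intervals. Assign it to such an interval.

Each of $(m,c]$, $(c,a]$ and $(b,n]$ receives fewer than $p$ tests, of total weight less than $1/4$. By (F) and the induction hypothesis, their union is avoidable on that interval.

By (F) again, the union $Z$ of the tests assigned to $(a,b]$ satisfies $\nu_{(a,b]}(Z)<1/8$. Since $X_q$ is thin on $(a,b]$, the set $X_q\cup Z$ is avoidable on $(a,b]$.

Applying (C) across the four intervals completes the induction. ∎

## 4. A disjoint sequence is eventually almost inside a thin set

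**Lemma 2.** *Let $A$ be an $m$-cylinder, let $(E_i)$ be a disjoint sequence of clopen subsets of $A$, and let $\delta>0$. For every sufficiently large $n$ there is a set $X$, thin on $(m,n]$, such that*
$$\limsup_{i\to\infty}\nu(E_i\setminus X)\le\delta .$$

*Proof.* Put $G_n=E_1\cup\dots\cup E_n$. If $A\setminus G_n$ is thin on $(m,n]$ for all large $n$, take $X=A\setminus G_n$, which contains $E_i$ for $i>n$.

Otherwise there is an infinite set $S$ of integers $n>m$ for which $A\setminus G_n$ is not thin on $(m,n]$. For each $n\in S$, choose a finite family $F_n$ of tests in $(m,n]$, of total weight less than $1/8$, such that $(A\setminus G_n)\cup\bigcup F_n$ is not avoidable on $(m,n]$. By Lemma 1, $\bigcup F_n$ is avoidable on $(m,n]$, so the $m$-cylinder in which avoidance fails must be $A$. Therefore
$$\text{every $n$-cylinder contained in $G_n$ meets a member of $F_n$.}\tag{1}$$

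For $n\in S$ and $r>m$, put
$$C_{n,r}=\bigcup\{[Z]_r:\ Z\in F_n\text{ has midpoint }r\}.$$
If $Z\in F_n$ has midpoint $r$, then by (T2) the set $[Z]_r$ is thin on the first half of the blocks of $Z$. Keeping just the first eighth of the blocks makes $[Z]_r$ a test in $(m,r]$, with twice the weight of $Z$. Thus
$$\sum_{r>m}\nu_{(m,r]}(C_{n,r})\le\frac14 .\tag{2}$$

For each $i$, fix $j(i)>m$ such that $E_i$ is a union of $j(i)$-cylinders. We claim that
$$E_i\subseteq\bigcup_{m<r\le j(i)}C_{n,r}\qquad\text{whenever }n\in S\text{ and }n\ge\max(i,j(i)).\tag{3}$$

To see this, write $j=j(i)$ and let $B\subseteq E_i$ be a $j$-cylinder. The members of $F_n$ with midpoint greater than $j$ fit in $(j,n]$. By (F) and Lemma 1, $B$ contains an $n$-cylinder that misses all of them. By (1), this cylinder meets some $Z\in F_n$, and the midpoint $r$ of $Z$ must then satisfy $r\le j$. So $B$ meets $Z$ and lies inside a single $r$-cylinder. Hence $B\subseteq[Z]_r\subseteq C_{n,r}$, which proves (3).

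For fixed $r$, the set $C_{n,r}$ is a union of $r$-cylinders, so it takes only finitely many values as $n$ varies. By a diagonal argument, there is a subsequence of $S$ along which, for each $r$, the set $C_{n,r}$ is eventually equal to a fixed set $C_r$. The finite partial sums in (2) and the inclusions (3) pass to the limit:
$$\sum_{r>m}\nu_{(m,r]}(C_r)\le\frac14,\qquad E_i\subseteq\bigcup_{m<r\le j(i)}C_r\quad\text{for all }i .$$

Now take any $n>m$, not necessarily in $S$, and put $X=C_{m+1}\cup\dots\cup C_n$. Then $\nu_{(m,n]}(X)\le1/4$, so $X$ is thin on $(m,n]$ by Lemma 1. Moreover, for every $i$,
$$\nu(E_i\setminus X)\le\sum_{r>n}\nu_{(m,r]}(C_r).$$
The right side is the tail of a convergent series, so it is at most $\delta$ for all large $n$. ∎

## 5. Proof of the Theorem

**Property 1.** Let $(E_i)$ be a disjoint sequence of clopen sets, and let $\delta>0$.

Given $m$, let $M$ be the number of $m$-cylinders. For each $m$-cylinder $A$, apply Lemma 2 to the sequence $(E_i\cap A)$ and the number $\delta/M$. Choose one $n>m$ that is large enough for every $A$, and combine the resulting sets by (T3). This gives a set $X$, thin on $(m,n]$, with $\limsup_i\nu(E_i\setminus X)\le\delta$.

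Fix $k\ge1$ and put $N=8^k$. Applying the previous paragraph $N$ times, we obtain integers $0=n_0<n_1<\dots<n_N$ and sets $X_1,\dots,X_N$ such that $X_l$ is thin on $(n_{l-1},n_l]$ and $\limsup_i\nu(E_i\setminus X_l)\le\delta$. By (T1), $X_1\cap\dots\cap X_N$ is a test of weight $2^{-k}$. Since
$$E_i\subseteq(X_1\cap\dots\cap X_N)\cup\bigcup_{l\le N}(E_i\setminus X_l),$$
we get $\limsup_i\nu(E_i)\le2^{-k}+8^k\delta$. Let $\delta\to0$ and then $k\to\infty$.

**Property 2.** Take a finite family of tests of total weight less than $1/4$. We must show that it does not cover $\{z:z_n=\tau\}$. Choose $L\ge n$ so that all the blocks lie in $(0,L]$. At most one block of each test contains $n$, so each test fits in $(0,n-1]$ or in $(n,L]$.

By (F) and Lemma 1, some $(n-1)$-cylinder misses all the tests that fit in $(0,n-1]$. Fixing $z_n=\tau$ gives an $n$-cylinder inside it. By (F) and Lemma 1 again, this $n$-cylinder contains an $L$-cylinder that misses the remaining tests as well. Hence $\nu(\{z:z_n=\tau\})\ge1/4$.

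For each $n$, the $2^n$ sets $\{z:z_n=\tau\}$ are disjoint, so $\nu$ is not uniformly exhaustive. Any measure $\mu$ gives one of them mass at most $2^{-n}\mu(T)$, so $\nu$ is not absolutely continuous with respect to $\mu$.

**Property 3.** Let $\mu$ be a measure. For each $n$, choose $\tau_n\in\{1,\dots,2^n\}$ with $\mu(\{z:z_n=\tau_n\})\le2^{-n}\mu(T)$. For $k\ge1$ put
$$B_k=\{z:\ z_n\ne\tau_n\text{ for }2\le n\le8^k+1\}.$$
Since $\sum_{n\ge2}2^{-n}=1/2$, we have $\mu(B_k)\ge\mu(T)/2$. By (T1) and (T4), $B_k$ is a test with $8^k$ one-point blocks, so $\nu(B_k)\le2^{-k}$. If $\mu$ is absolutely continuous with respect to $\nu$, then $\mu(B_k)\to0$, and so $\mu(T)=0$.

**Property 4.** A map $T\to T$ that permutes the values of each coordinate separately sends $n$-cylinders onto $n$-cylinders for every $n$. By induction on the length of $J$, it preserves tests in $J$, $\nu_J$ and thinness on $J$. It therefore preserves $\nu$, and so all $n$-cylinders have the same submeasure. This common value is positive, because finitely many $n$-cylinders cover $T$ and $\nu(T)\ge1/4$. Every non-empty clopen set contains a cylinder. ∎
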